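\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{introMain}{Theorem~\ref{main}}
\newtheorem*{introPowers}{Corollary~\ref{powers}}
\newtheorem*{introComb}{Theorem~\ref{combination}}
\newtheorem*{introUniform}{Corollary~\ref{uniform}}
\newtheorem*{introRel}{Theorem~\ref{relhyp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bs}{BS}

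\begin{document}

\title{Spectral gaps in one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stable commutator length has a spectral gap in every one-relator group. The gap holds for all integral chains, and the commutator length of the powers of an element is either bounded or grows linearly. The main tool is a combination theorem: this strong form of the gap is preserved by splittings over infinite cyclic subgroups, with no acylindricity assumption. We also show that it passes from the peripheral subgroups of a relatively hyperbolic group to the whole group. The result for one-relator groups then follows from recent structure theorems of Kharlampovich and Miasnikov.
\end{abstract}

\maketitle

\section{Introduction}

If $G$ is a group and $g\in[G,G]$, the \emph{commutator length} $\cl(g)$ is the least number of commutators with product $g$, and the \emph{stable commutator length} is $\scl(g)=\lim_n\cl(g^n)/n$. One says that $G$ has a \emph{spectral gap} if the positive values of $\scl$ are bounded away from zero. Finitely presented groups need not have a gap \cite[Chapter 5]{calegari}. On the other hand, there is a gap in each of the following cases:
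\begin{enumerate}
\item $G$ is free, by Duncan--Howie \cite{duncan_howie}.
\item $G$ is hyperbolic, by Calegari--Fujiwara \cite{calegari_fujiwara}.
\item $G$ is a Baumslag--Solitar group, by Clay--Forester--Louwsma \cite{cfl}.
\item $G$ is a closed orientable $3$-manifold group, by Chen--Heuer \cite{chen_heuer}.
\end{enumerate}
See also \cite{bbf} for mapping class groups and \cite{heuer} for right-angled Artin groups.

Each of the four classes above contains one-relator groups. Gersten's conjecture was recently proved \cite{openai,km_relhyp}, so the second class contains precisely those finitely generated one-relator groups that have no Baumslag--Solitar subgroup. As far as we know, the following has remained open for the others.

\begin{question*}
Does every one-relator group have a spectral gap?
\end{question*}

We answer this question affirmatively, in a stronger form. An \emph{integral chain} in $G$ is a finite formal sum $c=\sum_{i=1}^kn_ig_i$ with $n_i\in\Z$ and $g_i\in G$. Stable commutator length extends to chains \cite[Section 2.6]{calegari}; we give it the value $\infty$ on chains that are non-zero in $H_1(G;\R)$. Call $c$ \emph{negligible} if, for some $m\geq1$, the elements
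\[
g_1^{n_1mn}g_2^{n_2mn}\cdots g_k^{n_kmn},\qquad n\geq 1,
\]
lie in $[G,G]$ and have bounded commutator length. Negligible chains have $\scl(c)=0$.

\begin{introMain}
Let $G$ be a one-relator group. There is an $\epsilon>0$ such that every integral chain $c$ in $G$ is either negligible or satisfies $\scl(c)\geq\epsilon$. In particular, $G$ has a spectral gap.
\end{introMain}

\begin{introPowers}
Let $G$ be a one-relator group. There is an $\epsilon>0$ such that, for each $g\in[G,G]$, either $\cl(g^n)$ is bounded or $\cl(g^n)\geq\epsilon n$ for all $n\geq1$.
\end{introPowers}

The constant must depend on $G$; see Example \ref{not_uniform}. Gaps for integral chains were studied by Chen and Heuer \cite{chen_heuer_chains}, who established them for right-angled Artin groups. For us, chains are needed even to prove the statement about elements.

\begin{example}
Let $H=\langle a,b\mid ba^2b^{-1}=a^3\rangle$ and let $G=\langle H,t\mid tat^{-1}=b\rangle$, a one-relator group on $a$ and $t$. In $G$ we have $\scl(b)=\scl(a)=0$. Hence, if $g\in H$ has exponent sum $n$ in $b$, then
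\[
\scl_G(g)\leq\scl_H(g-nb).
\]
It follows from Lemma \ref{extension} that the left side is positive whenever the right side is. So a gap for the elements of $G$ forces a gap for the chains $g-nb$ in $H$. The gap for elements of $H$ proved in \cite{cfl} does not provide this, and the action of $H$ on its Bass--Serre tree is not acylindrical.
\end{example}

Say that a finitely generated group is \emph{gapped} if it satisfies the conclusion of Theorem \ref{main}. We prove two closure properties of the class of gapped groups. Neither concerns one-relator groups in particular.

\subsection{Splittings}

Call a finitely generated group \emph{narrow} if $\cl$ is bounded on its commutator subgroup. Call an action on a tree \emph{$k$-stable} if the pointwise stabiliser of each segment of length $k\geq 1$ is trivial or infinite cyclic. This is a form of Linton's $\Z$-stability condition \cite{linton}. Every splitting over infinite cyclic subgroups is $1$-stable.

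\begin{introComb}
Let $G$ be the fundamental group of a finite graph of groups with gapped vertex groups and narrow edge groups. If the action on the Bass--Serre tree is $k$-stable for some $k$, then $G$ is gapped.
\end{introComb}

When the vertex groups are narrow, the constant is explicit.

\begin{introUniform}
Let $G$ be the fundamental group of a finite graph of groups with narrow vertex groups and infinite cyclic edge groups. Then every integral chain in $G$ is negligible or has stable commutator length at least $1/60$.
\end{introUniform}

This applies to all generalised Baumslag--Solitar groups, to all tubular groups and to the Baumslag--Gersten group. The closest earlier results are the estimates for hyperbolic elements of splittings in \cite{cfl,chen_heuer}, and the formula in \cite{chen_heuer} for chains supported in vertex groups. Two further ingredients go into Theorem \ref{combination}. The first is that, in a $k$-stable tree, an overlap of a few periods between two axes can be made arbitrarily long by conjugation. The second is that a gap for integral chains survives when finitely many elements are disregarded. This is what allows the theorem to be iterated along a hierarchy.

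\subsection{Relative hyperbolicity}

\begin{introRel}
A finitely generated group that is hyperbolic relative to a finite family of gapped subgroups is gapped.
\end{introRel}

The proof follows the separation argument of Calegari--Fujiwara \cite{calegari_fujiwara} and uses the extension theorem of Hull--Osin \cite{hull_osin}.

\subsection{Outline of the article}

Section \ref{sec:chains} sets up chains and quasimorphisms and proves the relative form of the gap. Theorem \ref{combination} is proved in Section \ref{sec:trees} and Theorem \ref{relhyp} in Section \ref{sec:relhyp}. In Section \ref{sec:main} we deduce Theorem \ref{main}. Only that deduction depends on the recent preprints of Kharlampovich and Miasnikov \cite{km_relhyp,km_iso}; what we need from them is stated as Theorem \ref{structure}.

\section{Chains and quasimorphisms}
\label{sec:chains}

\subsection{Quasimorphisms}

The \emph{defect} of a function $\phi\colon G\to\R$ is
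\[
D(\phi)=\sup_{g,h\in G}|\phi(gh)-\phi(g)-\phi(h)|.
\]
If the defect is finite, $\phi$ is a \emph{quasimorphism}. It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $n\in\Z$. Homogeneous quasimorphisms are constant on conjugacy classes and form a vector space $Q(G)$. The \emph{homogenisation} $g\mapsto\lim_n\phi(g^n)/n$ of a quasimorphism $\phi$ lies in $Q(G)$ and has defect at most $2D(\phi)$ \cite[Lemma 2.58]{calegari}. We will use this in the following form.

\begin{lemma}
\label{cocycle}
Let $G$ act on a non-empty set $\Omega$, and let $d\colon\Omega\times\Omega\to\R$ be invariant and antisymmetric. Suppose that $|d(x,y)+d(y,z)+d(z,x)|\leq D$ for all $x,y,z\in\Omega$. Then $\phi(g)=\lim_nd(x,g^nx)/n$ is independent of $x$ and defines an element of $Q(G)$ of defect at most $2D$.
\end{lemma}

\begin{proof}
The function $g\mapsto d(x,gx)$ has defect at most $D$, and $|d(x,gx)-d(y,gy)|\leq2D$.
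\end{proof}

We extend functions on $G$ linearly to chains with real coefficients and put
\[
\|c\|=\sup\{\phi(c)\mid\phi\in Q(G),\ D(\phi)\leq1\}\in[0,\infty].
\]
This is finite exactly when $c$ is zero in $H_1(G;\R)$, and it is a seminorm on the space of such chains. Bavard duality for chains \cite[Theorem 2.79]{calegari} says that
\[
\|c\|=2\scl(c).
\]
From now on we work with $\|\cdot\|$.

\subsection{Negligible chains}

Exchanging two adjacent factors of a product changes the product by one commutator. Thus negligibility does not depend on how a chain is written, and the negligible chains form a subgroup $\Neg(G)$ of the group of integral chains. We write $c\equiv c'$ if $c-c'\in\Neg(G)$. The following properties are immediate from the definition.
\begin{enumerate}
\item If $qc\equiv0$ for some integer $q\neq0$, then $c\equiv0$.
\item We have $g^q\equiv qg$ and $hgh^{-1}\equiv g$. In particular, torsion elements are negligible.
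\item Homomorphisms send negligible chains to negligible chains.
\item Every $\phi\in Q(G)$ vanishes on $\Neg(G)$.
\end{enumerate}
For the last one, recall that a quasimorphism is bounded on any set of elements of bounded commutator length.

In a narrow group, every integral chain that is zero in $H_1(G;\R)$ is negligible. So narrow groups are gapped, and all their homogeneous quasimorphisms are homomorphisms. Finitely generated abelian groups are narrow. So is $\bs(1,n)=\Z[1/n]\rtimes\Z$, because each element of its commutator subgroup $(n-1)\Z[1/n]$ is a single commutator. This includes the Klein bottle group $\bs(1,-1)$.

\subsection{The gap relative to a finite set}

For a finite subset $F\subset G$, let $\Z F$ and $\R F$ denote the integral and real chains supported on $F$.

\begin{proposition}
\label{relative}
Let $G$ be gapped and let $F\subset G$ be finite.
\begin{enumerate}
\item\label{rel1} A linear functional on $\R F$ is the restriction of an element of $Q(G)$ if and only if it vanishes on $\Z F\cap\Neg(G)$.
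\item\label{rel2} There are $\eta>0$ and an integer $M\geq1$ with the following property. For each integral chain $c$, either $Mc\in\Z F+\Neg(G)$, or there is $\phi\in Q(G)$ with
\[
D(\phi)\leq1,\qquad\phi|_F=0,\qquad\phi(c)\geq\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ such that every integral chain $c$ with $\|c\|<\epsilon$ is negligible. Let $W$ be the kernel of $\R F\to H_1(G;\R)$. It is a rational subspace, so $\Lambda=W\cap\Z F$ is a lattice of full rank in $W$. The seminorm $\|\cdot\|$ is finite on $W$, so it is bounded above there by a Euclidean norm $|\cdot|$. By Dirichlet's approximation theorem, for each $\theta>0$ there is an integer $q(\theta)$ such that every $w\in W$ satisfies
\begin{equation}
\label{dirichlet}
|qw-p|<\theta\quad\text{for some $p\in\Lambda$ and some integer $1\leq q\leq q(\theta)$.}
\end{equation}

The restrictions of elements of $Q(G)$ form a subspace of the dual of $\R F$, whose annihilator is $\{w\in\R F\mid\|w\|=0\}\subset W$. To prove (\ref{rel1}), we must show that each $w$ in this annihilator lies in the real span of $\Z F\cap\Neg(G)$. Apply \eqref{dirichlet} with $\theta<\epsilon$. Then $\|p\|=\|p-qw\|<\epsilon$, so $p$ is negligible, and $|w-p/q|<\theta$. Letting $\theta\to0$ proves (\ref{rel1}).

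For (\ref{rel2}), recall that $H_1(G;\Z)$ is finitely generated. Hence there is $M_0\geq1$ such that, whenever the class of an integral chain $c$ in $H_1(G;\R)$ lies in the image of $\R F$, the class of $M_0c$ lies in the image of $\Z F$. Put
\[
q_0=q(\epsilon/2),\qquad\eta=\frac{\epsilon}{4q_0M_0},\qquad M=M_0\cdot q_0!.
\]
Suppose that no $\phi$ as in the statement exists for $c$. Then $|\phi(c)|\leq\eta D(\phi)$ for all $\phi$ in the subspace $Q_F\subset Q(G)$ of quasimorphisms vanishing on $F$. By the Hahn--Banach theorem, evaluation at $c$ extends from $Q_F$ to a linear functional $\lambda$ on $Q(G)$ with $|\lambda(\phi)|\leq\eta D(\phi)$. The functional $\phi\mapsto\phi(c)-\lambda(\phi)$ vanishes on $Q_F$, so it is evaluation at some $w\in\R F$. Thus $\|c-w\|\leq\eta$.

In particular, $c$ and $w$ have the same class in $H_1(G;\R)$, so $M_0w-u\in W$ for some $u\in\Z F$. Applying \eqref{dirichlet} to $M_0w-u$ gives $1\leq q\leq q_0$ and $p\in\Lambda$ with
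\[
\|qM_0c-qu-p\|\leq qM_0\|c-w\|+\|q(M_0w-u)-p\|<\epsilon/4+\epsilon/2.
\]
The chain on the left is integral, hence negligible. Since $qM_0$ divides $M$, we obtain $Mc\in\Z F+\Neg(G)$.
\end{proof}

\begin{corollary}
\label{bounded_on_F}
Let $G$ be gapped and let $F\subset G$ be finite. There is $\eta'>0$ such that, for every non-negligible integral chain $c$, some $\phi\in Q(G)$ satisfies $D(\phi)\leq1$, $|\phi|\leq1$ on $F$, and $\phi(c)\geq\eta'$.
\end{corollary}

\begin{proof}
By Proposition \ref{relative}(\ref{rel2}), we may assume that $Mc\equiv a\in\Z F$. By Proposition \ref{relative}(\ref{rel1}), there are $\phi_1,\dots,\phi_r\in Q(G)$, independent of $c$, which are integer valued on $F$ and whose restrictions span the annihilator of $\Z F\cap\Neg(G)$. No non-zero multiple of $a$ is negligible, so some $\phi_i(a)$ is a non-zero integer. Then $|\phi_i(c)|\geq1/M$, and we rescale $\phi_i$.
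\end{proof}

\section{Stable actions on trees}
\label{sec:trees}

In this section $G$ acts without inversions on a simplicial tree $T$. A hyperbolic element $g$ has translation length $\ell(g)$ and axis $A_g$, which we orient in the direction of translation. We repeatedly use a standard criterion: if an automorphism moves an oriented edge forwards along some line, then it is hyperbolic and that edge lies on its axis, positively oriented.

\subsection{Overlaps of axes}

Throughout this subsection the action is assumed to be $k$-stable.

For hyperbolic elements $g$ and $h$, write $g\approx h$ if $A_g$ and $A_h$ contain the same finite oriented segments, up to the action of $G$. This is an equivalence relation. The class of $g$ contains the conjugates and the positive powers of $g$, and the inverses of the elements of a class $\kappa$ form a class $\kappa^{-1}$. Since axes are periodic, $g\approx h$ if and only if $A_g$ shares arbitrarily long oriented segments with translates of $A_h$.

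\begin{lemma}
\label{perturb}
Let $g$ be hyperbolic, and let $b\in G$ fix pointwise a segment $S\subset A_g$ of length $\ell(g)+k$. Then $gb$ is hyperbolic, and
\[
gb\approx g,\qquad gb\equiv g+b.
\]
\end{lemma}

\begin{proof}
The element $gb$ agrees with $g$ on $S$, so it is hyperbolic. We may assume that $b\neq1$. The pointwise stabiliser of $S$ is then an infinite cyclic group $\langle z\rangle$, and $b=z^N$ for some $N$. Both $z$ and $gzg^{-1}$ fix the segment $S\cap gS$ of length $k$, so they generate an infinite cyclic group. Hence there are coprime non-zero integers $u,v$ with
\begin{equation}
\label{modulus}
gz^ug^{-1}=z^v.
\end{equation}
For each $x\in\Z$ it follows that
\[
z^{-vx}(gz^N)z^{vx}=gz^{N+(v-u)x}.
\]
We have $\gcd(v-u,uv)=1$, including in the case $u=v=\pm1$. So for each $j\geq1$ there is an integer $N_j\in N+(v-u)\Z$ divisible by $(uv)^j$, and $gb$ is conjugate to $gz^{N_j}$.

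By \eqref{modulus}, for $|i|\leq j$ we have
\[
g^{-i}z^{N_j}g^i=z^{N_j(u/v)^i}.
\]
Thus $z^{N_j}$ fixes the segment $\bigcup_{|i|\leq j}g^iS$, and the axis of $gz^{N_j}$ contains this segment with its orientation. As $j$ is arbitrary, $gb\approx g$.

The same formula gives
\[
(gz^{N_j})^j=g^jz^{N'},\qquad N'=\sum_{i=0}^{j-1}N_j(u/v)^i.
\]
Consecutive terms of the sum have the form $vy$ and $uy$ with $y\in\Z$. So every term lies in $N+(v-u)\Z$, and $N'=jN+(v-u)x$ for some $x\in\Z$. The element $z^{(v-u)x}=gz^{ux}g^{-1}z^{-ux}$ is a commutator. Therefore $(gb)^j$ is conjugate to the product of $g^jb^j$ and a commutator, and
\[
\cl\big((gb)^jb^{-j}g^{-j}\big)\leq2
\]
for all $j\geq1$. Hence $gb\equiv g+b$.
\end{proof}

The next lemma is proved by the Euclidean algorithm, like the periodicity theorem of Fine and Wilf for words.

\begin{lemma}
\label{overlap}
Suppose that $A_g$ and $A_h$ share an oriented segment of length at least $4\max\{\ell(g),\ell(h)\}+k$. Then there is a hyperbolic element $f$ with $g\approx f\approx h$ and $\ell(f)=\gcd(\ell(g),\ell(h))$.
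\end{lemma}

\begin{proof}
Identify the shared segment with $[0,I]$, and put $I_0=I-\ell(g)-\ell(h)>0$. Consider pairs of hyperbolic elements $g',h'$ whose axes both contain the oriented subsegment $[0,I']$, where $I'=I_0+\ell(g')+\ell(h')\leq I$. The pair $g,h$ is one such.

If $\ell(h')>\ell(g')$, then $g'^{-1}h'$ sends each $s\in[0,I'-\ell(h')]$ to $s+\ell(h')-\ell(g')$. So it is hyperbolic with translation length $\ell(h')-\ell(g')$. Its axis contains $[0,I'-\ell(h')]$ and the image of this segment, and hence contains $[0,I'-\ell(g')]$. Thus $g',g'^{-1}h'$ is another such pair. Repeating this step, we reach an element $f$ with $\ell(f)=\gcd(\ell(g),\ell(h))$ whose axis contains the oriented segment $[0,I_0]$.

Let $m=\ell(g)/\ell(f)$. Then $f^{-m}g$ fixes $[0,I_0-\ell(g)]$ pointwise, and
\[
I_0-\ell(g)=I-2\ell(g)-\ell(h)\geq\ell(f^m)+k.
\]
Lemma \ref{perturb} gives $g\approx f^m\approx f$. By symmetry, $h\approx f$.
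\end{proof}

For each class $\kappa$, choose an element $g_\kappa\in\kappa$ of least translation length.

\begin{lemma}
\label{generator}
If $h\in\kappa$, then $n=\ell(h)/\ell(g_\kappa)$ is an integer and $h\equiv ng_\kappa+b$ for some elliptic element $b$. If $\kappa=\kappa^{-1}$, then $2g_\kappa\equiv b'$ for some elliptic element $b'$.
\end{lemma}

\begin{proof}
After conjugating $h$, we may assume that its axis shares an oriented segment of length $4\ell(h)+k$ with the axis of $g_\kappa$. By Lemma \ref{overlap} and the minimality of $\ell(g_\kappa)$, the number $n$ is an integer. The element $b=g_\kappa^{-n}h$ fixes a segment of length $\ell(h)+k$ in the axis of $g_\kappa^n$, so $h\equiv ng_\kappa+b$ by Lemma \ref{perturb}. If $\kappa=\kappa^{-1}$, taking $h=g_\kappa^{-1}$ gives $2g_\kappa\equiv b^{-1}$.
\end{proof}

Call an integral chain \emph{elliptic} if it is supported on elliptic elements. We detect all other chains with the counting quasimorphisms on trees from \cite{cfl}.

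\begin{proposition}
\label{hyperbolic_part}
Let $c$ be an integral chain. Either $\|c\|\geq\frac{1}{6(k+4)}$, or $2c\equiv c'$ for some elliptic chain $c'$.
\end{proposition}

\begin{proof}
Using $h\equiv-h^{-1}$ and Lemma \ref{generator}, write
\[
c\equiv\sum_\lambda n_\lambda g_\lambda+c_0.
\]
Here $c_0$ is elliptic, the $n_\lambda$ are non-zero integers, and no two of the classes $\lambda$ are equal or mutually inverse. If every class in the sum is its own inverse, then the second alternative holds by Lemma \ref{generator}. Otherwise, among the classes in the sum that are not their own inverses, choose $\kappa$ with $p=\ell(g_\kappa)$ maximal. Let $\sigma$ be an oriented segment of length $4p+k$ in the axis of $g_\kappa$.

For vertices $x,y\in T$, let $\nu(x,y)$ be the largest number of pairwise edge-disjoint translates of $\sigma$ in the oriented segment $[x,y]$. If $w$ is a vertex of $[x,y]$, then
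\[
0\leq\nu(x,y)-\nu(x,w)-\nu(w,y)\leq1.
\]
Taking $w$ to be the centre of a tripod shows that $d(x,y)=\nu(x,y)-\nu(y,x)$ satisfies the hypothesis of Lemma \ref{cocycle} with $D=3$. Let $\phi\in Q(G)$ be the resulting quasimorphism, so that $D(\phi)\leq6$.

Since the basepoint is arbitrary, $\phi$ vanishes on elliptic elements. By Lemma \ref{generator}, it also vanishes on $g_\lambda$ when $\lambda=\lambda^{-1}$. For each remaining $\lambda\neq\kappa$ in the sum we have $\ell(g_\lambda)\leq p$. Lemma \ref{overlap} then shows that the axis of $g_\lambda$ contains no translate of $\sigma$ in either direction, so $\phi(g_\lambda)=0$. Similarly, as $\kappa\neq\kappa^{-1}$, the axis of $g_\kappa$ contains no translate of $\sigma$ in the negative direction. It does contain the translates $g_\kappa^{(k+4)i}\sigma$ for $i\in\Z$, and these are edge-disjoint. Hence $\phi(g_\kappa)\geq1/(k+4)$, and
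\[
|\phi(c)|=|n_\kappa|\,\phi(g_\kappa)\geq\frac1{k+4}.\qedhere
\]
\end{proof}

\subsection{Elliptic chains}

The following lemma is known, with a better constant: it is dual to the formula of Chen--Heuer \cite{chen_heuer} for chains in vertex groups. See also \cite{bbfipp}. We give a direct proof of the version we need.

\begin{lemma}
\label{extension}
Let $G$ be the fundamental group of a graph of groups with narrow edge groups. Suppose that each vertex group carries a homogeneous quasimorphism of defect at most $D$, and that the two restrictions to each edge group agree. Then there is $\phi\in Q(G)$ extending all of them, with $D(\phi)\leq14D$.
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree, which we may assume has an edge. By conjugation we obtain $\phi_v\in Q(G_v)$ for every vertex $v$ of $T$. For each edge $e$, the quasimorphisms at its two endpoints restrict to the same homomorphism $\chi_e\colon G_e\to\R$.

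Let $\Omega$ be a disjoint union of copies of $G$, one for each orbit of edges, mapped to the edge set by the orbit maps. Then $G$ acts freely on $\Omega$, and $G_e$ acts transitively on the points over $e$. Let $\Omega_v$ be the set of points over the edges incident to $v$.

For one vertex $v$ in each orbit, choose a $G_v$-equivariant map $\rho\colon\Omega_v\to G_v$ and put
\[
d^0_v(x,y)=\phi_v\big(\rho(x)^{-1}\rho(y)\big).
\]
This function is $G_v$-invariant and antisymmetric, its sum around any triangle is at most $D$ in absolute value, and $d_v^0(x,hx)=\phi_v(h)$ for $h\in G_v$. If $x$ and $y$ lie over $e$ and $e'$, the numbers
\[
d_v^0(ax,by)+\chi_e(a)-\chi_{e'}(b),\qquad a\in G_e,\ b\in G_{e'},
\]
are therefore all within $2D$ of $d_v^0(x,y)$. Let $d_v(x,y)$ be the average of their supremum and their infimum. Then $d_v$ is $G_v$-invariant and antisymmetric, its triangle sums are bounded by $7D$, and
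\begin{equation}
\label{equivariance}
d_v(ax,by)=d_v(x,y)-\chi_e(a)+\chi_{e'}(b),\qquad a\in G_e,\ b\in G_{e'}.
\end{equation}
Define $d_v$ at the other vertices by translation.

We now define $d$ on $\Omega\times\Omega$. If $x$ lies over $e$ and $a\in G_e$, put $d(x,ax)=\chi_e(a)$. By \eqref{equivariance}, this agrees with $d_v$ for both endpoints $v$ of $e$. If $x$ and $y$ lie over distinct edges, let $e_0,\dots,e_n$ be the edges of the segment that begins and ends with these two. Let $v_i$ be the common vertex of $e_{i-1}$ and $e_i$. Choose points $x_i$ over $e_i$ with $x_0=x$ and $x_n=y$, and put
\[
d(x,y)=\sum_{i=1}^nd_{v_i}(x_{i-1},x_i).
\]
By \eqref{equivariance}, this does not depend on the intermediate points. So $d$ is $G$-invariant and antisymmetric.

Given three points of $\Omega$, consider the tripod spanned by the midpoints of their edges. In the triangle sum of $d$, the contributions from the legs cancel. What remains is zero if the centre of the tripod is the midpoint of an edge, and is a triangle sum of $d_v$ if the centre is a vertex $v$. Lemma \ref{cocycle} gives $\phi\in Q(G)$ with $D(\phi)\leq14D$. For $x\in\Omega_v$ and $h\in G_v$ we have $|d(x,h^nx)-n\phi_v(h)|\leq2D$, so $\phi$ extends $\phi_v$.
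\end{proof}

\begin{theorem}
\label{combination}
Let $G$ be the fundamental group of a finite graph of groups with gapped vertex groups and narrow edge groups. If the action on the Bass--Serre tree is $k$-stable for some $k$, then $G$ is gapped.
\end{theorem}

\begin{proof}
The group $G$ is finitely generated. By Proposition \ref{hyperbolic_part}, it suffices to bound $\|c\|$ from below for non-negligible elliptic chains $c$. Conjugating the terms, we may assume that $c=\sum_vc_v$, where $v$ ranges over the vertices of the finite graph and $c_v$ is an integral chain in $G_v$.

Choose a finite generating set for each edge group, and let $F_v\subset G_v$ consist of the images of these generators under all the edge maps into $G_v$. Since there are finitely many vertices, we may choose $\eta$ and $M$ as in Proposition \ref{relative}(\ref{rel2}) for all the pairs $(G_v,F_v)$ at once. There are two cases.

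Suppose first that, for some $v$, there is $\phi_v\in Q(G_v)$ with $D(\phi_v)\leq1$, $\phi_v|_{F_v}=0$ and $\phi_v(c_v)\geq\eta$. As the edge groups are narrow, $\phi_v$ vanishes on each edge group incident to $v$. Apply Lemma \ref{extension}, using the zero function at all the other vertices. This gives $\|c\|\geq\eta/14$.

Otherwise, $Mc\equiv a$ for some $a\in\bigoplus_v\Z F_v$. Let $L\leq\bigoplus_v\Z F_v$ be generated by the subgroups $\Z F_v\cap\Neg(G_v)$ and by the differences between the two images of each chosen edge generator. Every element of $L$ is negligible in $G$. By Proposition \ref{relative}(\ref{rel1}), a linear functional on $\bigoplus_v\R F_v$ that vanishes on $L$ is the restriction of a family $\phi_v\in Q(G_v)$. The members of this family agree on the generators of each edge group, and hence on the edge group itself. By Lemma \ref{extension}, the functional is the restriction of an element of $Q(G)$.

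We can therefore fix $\phi_1,\dots,\phi_r\in Q(G)$, independently of $c$, which are integer valued on every $F_v$ and whose restrictions span the annihilator of $L$. Since $c$ is not negligible, no non-zero multiple of $a$ lies in $L$. So some $\phi_i(a)$ is a non-zero integer, and
\[
\|c\|\geq\frac{1}{M\max\{1,D(\phi_1),\dots,D(\phi_r)\}}.\qedhere
\]
\end{proof}

\begin{corollary}
\label{uniform}
Let $G$ be the fundamental group of a finite graph of groups with narrow vertex groups and infinite cyclic edge groups. Then every integral chain in $G$ is negligible or has stable commutator length at least $1/60$.
\end{corollary}

\begin{proof}
All homogeneous quasimorphisms on the vertex groups have defect zero, and so do their extensions from Lemma \ref{extension}. The proof of Theorem \ref{combination} thus shows that each non-negligible elliptic chain is detected by a homomorphism, so its stable commutator length is infinite. Now apply Proposition \ref{hyperbolic_part} with $k=1$.
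\end{proof}

\section{Relatively hyperbolic groups}
\label{sec:relhyp}

\subsection{Separating loxodromic elements}

Let $G$ act on a connected $\delta$-hyperbolic graph $X$, with path metric $d$. Write $\tau(g)=\lim_nd(x,g^nx)/n$. The action is \emph{acylindrical} if, for each $r$, there are $R_1$ and $N$ such that at most $N$ elements of $G$ move two given points at distance at least $R_1$ by at most $r$ each. For such an action there is $\tau_0>0$ such that every element either has bounded orbits or satisfies $\tau(g)\geq\tau_0$ \cite[Lemma 2.2]{bowditch}. These elements are called \emph{elliptic} and \emph{loxodromic} respectively. A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, which is the commensurator of $\langle g\rangle$ \cite[Lemma 6.5 and Corollary 6.6]{dgo}.

We use Fujiwara's counting functions. Let $\sigma$ be an edge path and let $W$ be an integer with $0<W\leq|\sigma|/2$. For an edge path $\gamma$, let $|\gamma|_\sigma$ be the largest number of non-overlapping oriented subpaths of $\gamma$ that are translates of $\sigma$. For vertices $x$ and $y$, put
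\[
\nu(x,y)=d(x,y)-\min_\gamma\big(|\gamma|-W|\gamma|_\sigma\big),
\]
where $\gamma$ ranges over the edge paths from $x$ to $y$. Paths attaining the minimum are $(2,4W)$-quasi-geodesics, and $g\mapsto\nu(x,gx)-\nu(gx,x)$ is a quasimorphism whose defect is bounded in terms of $\delta$ and $W$ \cite[Lemma 3.3 and Proposition 3.10]{fujiwara}; see also \cite[Section 2]{bestvina_fujiwara}. The function $\nu$ is non-negative and $2$-Lipschitz in each variable. So the homogenisation $\phi_\sigma$ does not depend on $x$, and it vanishes on elliptic elements.

The next lemma is a version, for acylindrical actions, of the separation theorem of Calegari--Fujiwara \cite{calegari_fujiwara}.

\begin{lemma}
\label{separation}
Suppose that $G$ acts acylindrically on $X$. There is $\epsilon_0>0$ with the following property. Let $t_1,\dots,t_m$ be loxodromic elements with $\tau(t_1)\geq\tau(t_i)$ for all $i$. Suppose that, for non-zero integers $a$ and $b$, the elements $t_1^a$ and $t_i^b$ are conjugate only if $i=1$ and $ab>0$. Then some $\phi\in Q(G)$ with $D(\phi)\leq1$ satisfies $\phi(t_1)\geq\epsilon_0$ and vanishes on $t_2,\dots,t_m$ and on all elliptic elements.
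\end{lemma}

\begin{proof}
Call a constant \emph{uniform} if it depends only on the action. We first record some standard consequences of the stability of quasi-geodesics \cite[Chapter III.H]{bridson_haefliger}.

There is a uniform $\tau_1\geq1$ such that each $g$ with $\tau(g)\geq\tau_1$ preserves a bi-infinite quasi-geodesic $L_g$ with uniform constants. Indeed, if $x$ is a vertex of least displacement, the $\langle g\rangle$-translates of a geodesic $[x,gx]$ form a $\tau_1$-local geodesic. Orient $L_g$ in the direction of $g$. For $x\in L_g$ and $n\geq1$, the points $x,g^nx,g^{2n}x,\dots$ lie in order on $L_g$, so there is a uniform $C_0$ with
\begin{equation}
\label{displacement}
n\tau(g)\leq d(x,g^nx)\leq n\tau(g)+C_0.
\end{equation}
Say that a geodesic $J\colon[0,|J|]\to X$ \emph{$R$-follows} $L_g$ if its initial and terminal points are within $R$ of those of a positively oriented subpath of $L_g$. By stability and \eqref{displacement}, there is then $R'$, depending only on $R$ and the action, such that
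\begin{equation}
\label{shift}
d\big(g^nJ(s),J(s+n\tau(g))\big)\leq R'
\end{equation}
whenever $n\in\Z$ and both $s$ and $s+n\tau(g)$ lie in $[0,|J|]$. Finally, if a positive power of $g$ equals a negative power of $h$, then $L_g$ and $L_h$ have the same endpoints at infinity in opposite orders. A geodesic that $R$-follows both of them then has length bounded in terms of $R$ and the action.

Choose a uniform integer $M$ with $M\tau_0\geq\tau_1$, and put $g_i=t_i^M$ and $g=g_1$. Fix a uniform integer $W\geq C_0+1$ and a vertex $x\in L_g$. Let $\sigma$ be a geodesic from $x$ to $g^Kx$, where $K\geq2W$ is a large uniform integer. None of the constants below depends on $K$. Concatenating $n$ translates of $\sigma$ and using \eqref{displacement}, we find that
\begin{equation}
\label{count}
\nu(x,g^{Kn}x)\geq nK\tau(g)-n(K\tau(g)+C_0)+nW\geq n.
\end{equation}

We claim that, for a vertex $y\in L_{g_i}$ and $n\geq1$, we can have $\nu(y,g_i^{\pm n}y)>0$ only if $i=1$ and the sign is positive. If this number is positive, a minimising path contains a translate of $\sigma$. The path is a uniform quasi-geodesic. So, for $K$ large, $\sigma$ $R$-follows both $L_g$ and $L_h$, where $R$ is uniform, $h$ is a conjugate of $g_i^{\pm1}$, and $L_h$ is the corresponding translate of $L_{g_i}$, oriented by $h$.

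Let $R_1$ and $N$ be the acylindricity constants for $r=4R'$. Since $\tau(h)\leq\tau(g)$, four applications of \eqref{shift} show that each of the elements
\[
h^{-j}g^{-1}h^jg,\qquad0\leq j\leq N,
\]
moves $\sigma(s)$ by at most $4R'$ whenever $0\leq s\leq|\sigma|-(N+1)\tau(g)$. This interval has length at least $(K-N-1)\tau(g)$, which exceeds $R_1$ for $K$ large. Hence two of the $N+1$ elements coincide, and $g$ commutes with a non-zero power of $h$. Thus $g\in E(h)$, and $g^a=h^b$ for some non-zero $a$ and $b$. As $\sigma$ is long and $R$-follows both $L_g$ and $L_h$, we have $ab>0$. The claim now follows from the hypothesis on the $t_i$.

By the claim and \eqref{count}, we have $\phi_\sigma(t_1)\geq1/(KM)$ and $\phi_\sigma(t_i)=0$ for $i\geq2$. The defect of $\phi_\sigma$ is uniformly bounded, so rescaling completes the proof.
\end{proof}

\subsection{The peripheral subgroups}

Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_s$. The relative Cayley graph is hyperbolic, and $G$ acts on it acylindrically \cite[Proposition 5.2]{osin_acyl}. Every elliptic element has finite order or is conjugate into some $P_j$ \cite[Theorem 1.14]{osin_rel}. Moreover, the family $\{P_j\}$ is hyperbolically embedded in $G$ \cite[Proposition 4.28]{dgo}. The following is thus a special case of a theorem of Hull and Osin \cite[Theorem 4.2]{hull_osin}, followed by homogenisation.

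\begin{theorem}
\label{hull_osin}
There are finite sets $F_j\subset P_j$ and a constant $C>0$ such that every family $\phi_j\in Q(P_j)$ has a common extension $\phi\in Q(G)$ with
\[
D(\phi)\leq C\sum_{j=1}^s\Big(D(\phi_j)+\max_{f\in F_j}|\phi_j(f)|\Big).
\]
\end{theorem}

\begin{theorem}
\label{relhyp}
A finitely generated group that is hyperbolic relative to a finite family of gapped subgroups is gapped.
\end{theorem}

\begin{proof}
Let $G$ be the group and $P_1,\dots,P_s$ the subgroups, and let $c$ be a non-negligible integral chain. Sort the loxodromic terms $g$ of $c$ according to the conjugacy class of $E(g)$, and conjugate the terms in each class into a single subgroup $E$.

The virtually cyclic group $E$ maps, with finite kernel, onto the infinite dihedral group or onto $\Z$. In the first case, each loxodromic element of $E$ has a power conjugate to its inverse, so it is negligible. In the second case, choose $t\in E$ mapping to $1$. If $g\in E$ maps to $n$, then $g^q=t^{nq}$ for some $q\geq1$, so $g\equiv nt$. Also, an element conjugating $t^a$ to $t^b$, with $a,b\neq0$, lies in $E$, and so $a=b$.

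Discarding torsion elements, we obtain
\[
c\equiv\sum_{i=1}^mn_it_i+\sum_{j=1}^sc_j.
\]
Here the $n_i$ are non-zero integers, each $t_i$ is an element $t$ as above, the groups $E(t_i)$ are pairwise non-conjugate, and $c_j$ is an integral chain in $P_j$.

If $m\geq1$, order the $t_i$ so that $\tau(t_1)$ is maximal. Lemma \ref{separation} applies and gives $\|c\|\geq|n_1|\epsilon_0\geq\epsilon_0$. If $m=0$, then some $c_j$ is not negligible in $P_j$. Apply Corollary \ref{bounded_on_F} to $c_j$ and the set $F_j$ from Theorem \ref{hull_osin}, and let $\eta'_j$ be the resulting constant. Extend the resulting quasimorphism to $G$, using the zero function on the other peripheral subgroups. This gives $\|c\|\geq\eta_j'/(2C)$.
\end{proof}

\section{Main results and further questions}
\label{sec:main}

A \emph{generalised Baumslag--Solitar group}, or GBS group, is the fundamental group of a finite graph of groups whose vertex and edge groups are infinite cyclic. Define classes of groups $\K_0\subset\K_1\subset\cdots$ as follows, allowing graphs that consist of a single vertex.
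\begin{enumerate}
\item $\K_0$ consists of the fundamental groups of finite graphs of GBS groups such that each edge group is $\Z$, $\Z^2$ or the Klein bottle group, and each segment of length five in the Bass--Serre tree has trivial pointwise stabiliser.
\item $\K_{n+1}$ consists of the fundamental groups of finite graphs of groups with vertex groups in $\K_n$ and infinite cyclic edge groups.
\end{enumerate}

\begin{theorem}[Kharlampovich--Miasnikov \cite{km_relhyp,km_iso}]
\label{structure}
A finitely generated torsion-free one-relator group $G$ is hyperbolic relative to a finite family of subgroups, each of which belongs to $\K_n$ for some $n$. The family may be empty, or may be $\{G\}$.
\end{theorem}

We indicate where the parts of this statement are found. Relative hyperbolicity, with finitely many finitely generated peripheral subgroups, is \cite[Theorem A]{km_relhyp}. These subgroups are self-peripheral in the terminology of \cite{km_iso}, by \cite[Proposition 2.2]{km_relhyp}. Each of them is therefore assigned a finite stage by \cite[Proposition 4.1]{km_iso}. A group of positive stage splits over infinite cyclic subgroups with finitely generated vertex groups of smaller stage. This is \cite[Theorem 4.1]{km_iso}, whose forest hypothesis is established in \cite[Section 5]{km_iso}. The groups of stage zero lie in $\K_0$ by \cite[Theorem 3.1 and Lemma 3.2]{km_iso}.

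\begin{theorem}
\label{main}
Let $G$ be a one-relator group. There is an $\epsilon>0$ such that every integral chain $c$ in $G$ is either negligible or satisfies $\scl(c)\geq\epsilon$. In particular, $G$ has a spectral gap.
\end{theorem}

\begin{proof}
Assume first that $G$ is finitely generated. If $G$ has torsion, then it is hyperbolic by Newman's spelling theorem \cite{newman}, and Theorem \ref{relhyp} applies with the empty family.

Suppose that $G$ is torsion-free. GBS groups are gapped by Corollary \ref{uniform}. Since $\Z$, $\Z^2$ and the Klein bottle group are narrow, Theorem \ref{combination} with $k=5$ shows that the groups in $\K_0$ are gapped. By induction, Theorem \ref{combination} with $k=1$ shows that the groups in each $\K_n$ are gapped. Hence $G$ is gapped by Theorems \ref{structure} and \ref{relhyp}.

In general, $G$ is the free product of a finitely generated one-relator group $G_0$ and a free group. It acts on a tree with trivial edge stabilisers whose vertex stabilisers are the conjugates of $G_0$. Let $c$ be a non-negligible integral chain. Proposition \ref{hyperbolic_part} does not require finite generation, so either $\|c\|\geq1/30$ or $2c\equiv c_0$ for a non-negligible integral chain $c_0$ in $G_0$. In the second case $2\scl_G(c)=\scl_{G_0}(c_0)$, because $G_0$ is a retract of $G$.
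\end{proof}

\begin{corollary}
\label{powers}
Let $G$ be a one-relator group. There is an $\epsilon>0$ such that, for each $g\in[G,G]$, either $\cl(g^n)$ is bounded or $\cl(g^n)\geq\epsilon n$ for all $n\geq1$.
\end{corollary}

\begin{proof}
If $g$ is negligible, then $\cl(g^{mn})$ is bounded for some $m\geq 1$, and hence so is $\cl(g^n)$. Otherwise, $\cl(g^n)\geq n\scl(g)\geq\epsilon n$ by subadditivity and Theorem \ref{main}.
\end{proof}

No single constant works for all one-relator groups.

\begin{example}
\label{not_uniform}
In $G_n=\langle a,b,c\mid a^n=[b,c]\rangle$ we have $\scl(a)\leq1/(2n)$. On the other hand, $G_n$ is an amalgam of $\langle a\rangle$ and the free group $\langle b,c\rangle$ over a cyclic subgroup. The free group has a homogeneous quasimorphism that is non-zero on $[b,c]$, and this extends to $G_n$ by Lemma \ref{extension}. Thus $\scl(a)>0$.
\end{example}

Our proof uses Dirichlet's theorem at each level of the hierarchy, as well as the constants of relative hyperbolicity, and it gives no estimate for $\epsilon$ in terms of the relator.

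\begin{question}
How small can the spectral gap of a one-relator group be, as a function of the length of its relator?
\end{question}

A gap does not automatically pass to subgroups, since an element of small positive stable commutator length in a subgroup may be negligible in the whole group.

\begin{question}
Is every finitely generated subgroup of a one-relator group gapped?
\end{question}

\end{document}
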